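\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Modulus of continuity of martingale optimal transport]{The modulus of continuity of the martingale optimal transport problem on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every pair of marginals $\mu\preceq_c\nu$ on the real line we determine, up to absolute constants, how far a coupling with martingale defect $\eps$ can be from the set of martingale couplings in nested Wasserstein distance. The answer is $\eps N(\eps)$, where $N(\eps)$ is the least number of atoms of a measure whose potential lies between those of $\mu$ and $\nu$ up to an error $\eps$. The same quantity is the modulus of continuity of martingale optimal transport in $\nu$, over all costs which are Lipschitz in the second variable. As corollaries, a linear estimate holds if and only if some finitely supported measure lies between $\mu$ and $\nu$ in convex order, and the modulus at a pair of distinct Gaussian marginals is $\eps\log\log(1/\eps)$.
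\end{abstract}

\maketitle

\section{Introduction: Martingale optimal transport and its modulus of continuity}

The martingale optimal transport (MOT) problem was introduced in \cite{BHP} to compute model-independent price bounds; see \cite{BJ} for its basic theory. For probability measures $\mu\preceq_c\nu$ on $\R$ in convex order, its value is
\[
C(\mu,\nu):=\inf_{\pi\in\M(\mu,\nu)}\int c(x,y)\,\pi(dx,dy),
\]
where $\M(\mu,\nu)$ is the set of martingale couplings. Continuity of $C$ was proved independently by Backhoff-Veraguas and Pammer \cite{BP} and by Wiesel \cite{W}. An approximation theorem in the adapted weak topology followed in \cite{BJMP}, and \cite{BrJ} showed that continuity fails in higher dimensions.

Wiesel's proof rests on a projection estimate. For a coupling $\pi$ of $\mu$ and $\nu$ with disintegration $(\pi_x)$, put
\[
b_\pi(x):=\int(y-x)\,\pi_x(dy),\qquad \eps_\pi:=\int|b_\pi|\,d\mu,\qquad d(\pi):=\inf_{\tilde\pi\in\M(\mu,\nu)}W_1^{nd}(\pi,\tilde\pi),
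\]
where $W_1^{nd}$ is the nested Wasserstein distance of \cite{PP}. By \cite[Theorem 2.8]{W}, for each $\delta>0$ there is a constant $K$, depending on $\delta$ and on the tails of $\nu$, such that
\begin{equation}\label{eq:wiesel}
\eps_\pi\le d(\pi)\le K\eps_\pi+\delta .
\end{equation}
Explicit rates for $C$ were obtained by Guo and Ob\l\'oj \cite{GO} for costs with a bounded second derivative in $y$. Recently Mattesini and Wiesel \cite{MW} treated Lipschitz costs in any dimension, assuming a martingale coupling whose density with respect to $\mu\otimes\nu$ is bounded above and away from zero. They obtain the H\"older exponent $(1-1/p)/2$ under a $p$-th moment bound, and $1/2$ for bounded supports. These are upper bounds which hold over a class of marginals. They do not say how stable the problem is at a given pair $(\mu,\nu)$.

In this paper we find the optimal form of \eqref{eq:wiesel} at each pair, assuming only finite first moments. With $U_p(z):=\int|y-z|\,p(dy)$, let $N(\eps)$ be the least number of atoms of a probability measure $\eta$ satisfying $U_\mu-\eps\le U_\eta\le U_\nu$. We show that
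\begin{equation}\label{eq:main}
\frac13\,\eps N(\eps)\ \le\ \sup_{\eps_\pi\le\eps}d(\pi)\ \le\ 7\,\eps N(\eps)
\end{equation}
for all $\eps>0$ smaller than the mean absolute deviation of $\mu$. We deduce matching upper and lower bounds for the modulus of continuity of $C$ over costs which are Lipschitz in $y$. For jointly Lipschitz costs the upper bound holds when all marginals are perturbed, and for any number of dates. Our lower bound for this smaller class matches it in the examples below, but in general we prove it only up to a logarithmic factor.

The idea that a martingale defect is removed along a chain of overlapping kernels, at a cost proportional to the length of the chain, is due to \cite{W}. Informally, \eqref{eq:main} says that $N(\eps)$ is the worst-case length of this chain. Our upper bound does not construct chains. Instead we truncate each kernel and reduce the projection to a covering problem. The last step of this reduction, Lemma \ref{lem:expand}, is a variant of the rearrangements in \cite{W,JM20,JM22}, and we prove it by a maximality argument of the kind used for Skorokhod embeddings \cite{Rost}. The lower bound uses a polygon which bounces between two potentials. It is modelled on the tangent construction of Chacon and Walsh \cite{CW} and on the greedy algorithm for nested polygons \cite{ABOSY}.

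Section \ref{sec:main} contains the statements. Section \ref{sec:generic} lists three generic lemmas, which are proved in the appendix. Proposition \ref{prop:formula} is proved in Section \ref{sec:formula}, Theorem \ref{thm:main} in Section \ref{sec:thm}, and the remaining results in Section \ref{sec:rest}.

\section{Main results}\label{sec:main}

\subsection{Notation}
We write $\mathcal P_1(\R)$ for the probability measures with finite first moment, $\bar p$ for the mean of $p\in\mathcal P_1(\R)$, and $p(f):=\int f\,dp$. The set of couplings of $\mu$ and $\nu$ is $\Pi(\mu,\nu)$, and $\M(\mu,\nu)$ consists of those with $\eps_\pi=0$. The Wasserstein distance is $W_1$. For $\pi,\tilde\pi\in\Pi(\mu,\nu)$,
\[
W_1^{nd}(\pi,\tilde\pi):=\inf_{\chi\in\Pi(\mu,\mu)}\int\big(|x-\tilde x|+W_1(\pi_x,\tilde\pi_{\tilde x})\big)\,\chi(dx,d\tilde x).
\]
Throughout, $\mu\preceq_c\nu$ are elements of $\mathcal P_1(\R)$ with common mean $m$, and
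\[
D:=U_\nu-U_\mu\ge0 .
\]
We write $f\asymp g$ if $f/g$ is bounded above and away from zero as $\eps\downarrow0$.

\subsection{Projection on to $\M(\mu,\nu)$: a formula}
The distance to $\M(\mu,\nu)$ is the value of a covering problem with one scalar unknown for each starting point.

\begin{proposition}\label{prop:formula}
Let $\pi\in\Pi(\mu,\nu)$. Then $d(\pi)$ is the infimum of $\int\lambda\,d\mu$ over all $\lambda\in L^1(\mu)$ such that $\lambda\ge|b_\pi|$ and
\begin{equation}\label{eq:constraint}
\int\max\{U_{\pi_x}(z)-\lambda(x),\,|x-z|\}\,\mu(dx)\le U_\nu(z)\qquad\text{for all }z\in\R.
\end{equation}
It also equals the infimum of $\int W_1(\pi_x,\tilde\pi_x)\,\mu(dx)$ over $\tilde\pi\in\M(\mu,\nu)$. In particular $d(\pi)\ge\eps_\pi$, with equality if and only if $\lambda=|b_\pi|$ satisfies \eqref{eq:constraint}.
\end{proposition}

A sufficient condition for equality is given in \cite[Proposition 2.4]{W}, where the question of a necessary one is raised.

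\subsection{Projection on to $\M(\mu,\nu)$: the optimal estimate}

\begin{definition}\label{def:N}
For $\delta\ge0$ let $N(\delta)=N_{\mu,\nu}(\delta)\in\{1,2,\dots,\infty\}$ be the least cardinality of the support of a measure $\eta\in\mathcal P_1(\R)$ with $U_\mu-\delta\le U_\eta\le U_\nu$.
\end{definition}

The function $N$ is non-increasing, and $N(\delta)=1$ for $\delta\ge U_\mu(m)$. The number $N(0)$ is the least number of atoms of a measure $\eta$ with $\mu\preceq_c\eta\preceq_c\nu$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu\preceq_c\nu$ be elements of $\mathcal P_1(\R)$. Then $N(\delta)<\infty$ for all $\delta>0$, and the following hold.
\begin{enumerate}[(i)]
\item For all $\pi\in\Pi(\mu,\nu)$ and all $\delta\ge0$ with $N(\delta)<\infty$,
\[
d(\pi)\le\big(2N(\delta)+1\big)\eps_\pi+4\delta N(\delta).
\]
\item For every $0<\eps<U_\mu(m)$ there is $\pi\in\Pi(\mu,\nu)$ with $\eps_\pi=\eps$ and
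\[
d(\pi)\ge\max\{1,N(\eps)-2\}\,\eps .
\]
\end{enumerate}
Consequently \eqref{eq:main} holds for all $0<\eps<U_\mu(m)$.
\end{theorem}

In particular we can decide when $\delta=0$ is allowed in \eqref{eq:wiesel}.

\begin{corollary}\label{cor:linear}
Let $K^*\in[0,\infty]$ be the best constant such that $d(\pi)\le K^*\eps_\pi$ for all $\pi\in\Pi(\mu,\nu)$. Then
\[
N(0)-2\le K^*\le2N(0)+1 .
\]
Thus $K^*$ is finite if and only if there is a finitely supported $\eta$ with $\mu\preceq_c\eta\preceq_c\nu$.
\end{corollary}

\begin{remark}\label{rem:uniform}
For all $\eps,R>0$ we have
\[
\eps N(\eps)\le4\eps+\sqrt{2R\eps}+2\int(|x|-R)^+\,\mu(dx).
\]
Since $\mu\preceq_c\nu$, it follows that $\eps N(\eps)\to0$ uniformly when $\nu$ ranges over a uniformly integrable set. Hence Theorem \ref{thm:main}.(i) contains \cite[Theorem 2.8]{W}.
\end{remark}

\subsection{The modulus of continuity of MOT}
We first perturb the second marginal. No continuity of the cost in $x$ is needed here. Let
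\[
\omega(\eps):=\sup|C(\mu,\nu')-C(\mu,\nu)|,
\]
where the supremum runs over all $\nu'\succeq_c\mu$ with $W_1(\nu,\nu')\le\eps$, and over all Borel costs $c$ which are $1$-Lipschitz in $y$ and satisfy $c(\cdot,0)\in L^1(\mu)$.

\begin{theorem}\label{thm:value}
For all $\eps>0$ we have $\frac14\,\eps N(\eps)\le\omega(\eps)\le12\,\eps N(\eps)$.
\end{theorem}

The upper bound extends to perturbations of all marginals at any number of dates. The errors made at different dates add up and do not compound.

\begin{theorem}\label{thm:multi}
Let $\mu_0\preceq_c\dots\preceq_c\mu_n$ and $\mu_0'\preceq_c\dots\preceq_c\mu_n'$ satisfy $W_1(\mu_k,\mu_k')\le\eps$ for all $k$, where $\eps>0$. Let $X$ be a martingale whose marginals are given by one of the two families. Then, on an extension of the probability space, there is a martingale $Y$ with marginals given by the other family such that
\[
\E|X_k-Y_k|\le\eps+18\,\eps\sum_{i=1}^kN_{\mu_{i-1},\mu_i}(\eps),\qquad k=0,\dots,n.
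\]
\end{theorem}

Define $\omega_L(\eps):=\sup|C(\mu',\nu')-C(\mu,\nu)|$, where now $\mu'\preceq_c\nu'$ satisfy $W_1(\mu,\mu')\vee W_1(\nu,\nu')\le\eps$ and $c$ is $1$-Lipschitz for the metric $|x-x'|+|y-y'|$.

\begin{corollary}\label{cor:lip}
For all $\eps>0$ we have $\eps\le\omega_L(\eps)\le20\,\eps N(\eps)$. If $\mu$ has a finite moment of some order $p>1$, then there is $c_0>0$ such that
\[
\omega_L(\eps)\ge c_0\,\frac{\eps N(\eps)}{\log(1/\eps)}\qquad\text{for all small }\eps .
\]
\end{corollary}

Under this moment condition, $N$ therefore determines the local H\"older exponent of MOT for jointly Lipschitz costs as well. We do not determine the exact order of $\omega_L$ at every pair. In the following examples there is no logarithmic loss.

\begin{example}\label{ex:gauss}
Let $\mu=\mathcal N(0,1)$ and $\nu=\mathcal N(0,\sigma^2)$ with $\sigma>1$. Then
\[
N(\eps)\sim\frac{\log\log(1/\eps)}{\log\sigma},\qquad \omega(\eps)\asymp\omega_L(\eps)\asymp\eps\log\log(1/\eps).
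\]
\end{example}

\begin{example}\label{ex:density}
Let $\mu$ and $\nu$ have bounded densities on $[0,1]$, and let the density of $\mu$ be bounded away from zero there. Then
\[
\omega(\eps)\asymp\omega_L(\eps)\asymp\eps N(\eps)\asymp\eps\int_0^1\frac{dz}{\sqrt{D(z)+\eps}} .
\]
For instance, let $\mu$ be uniform and let $D$ be a small positive multiple of $(z(1-z))^\alpha$ on $[0,1]$. The modulus is of order $\eps\log(1/\eps)$ if $\alpha=2$, and of order $\eps^{1/2+1/\alpha}$ if $\alpha>2$. For $\nu=\mu$ it is of order $\sqrt\eps$.
\end{example}

\section{Generic results on potential functions}\label{sec:generic}

We use the following standard facts for $p,q\in\mathcal P_1(\R)$; see \cite{Strassen,CW,BJ}.
\begin{enumerate}[(P1)]
\item $U_p$ is convex and $1$-Lipschitz, $U_p''=2p$, and $U_p-|\bar p-\cdot|$ is non-negative and vanishes at infinity. Conversely, if $w$ is convex and $w-|y-\cdot|$ vanishes at infinity, then $w$ is the potential of a probability measure with mean $y$.
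\item The conditions $p\preceq_cq$, $U_p\le U_q$ and $\M(p,q)\ne\emptyset$ are equivalent. The set $\{p:p\preceq_cq\}$ is $W_1$-compact.
\item $\sup|U_p-U_q|\le W_1(p,q)=\frac12\int|U_p'-U_q'|\,dz$.
\item If $\Law(X,Y)\in\M(p,q)$ and $U_p(z)=U_q(z)$, then almost surely $X\le z$ implies $Y\le z$, and $X\ge z$ implies $Y\ge z$.
\end{enumerate}

\begin{lemma}\label{lem:trunc}
Let $p\in\mathcal P_1(\R)$, $y\in\R$ and $\lambda\ge|\bar p-y|$. Then $\max\{U_p-\lambda,|y-\cdot|\}$ is the potential of a probability measure $q$ with $\bar q=y$ and $W_1(p,q)\le\lambda$.
\end{lemma}

\begin{lemma}\label{lem:expand}
Let $V,W$ be integrable random variables with $\Law(W)\preceq_c\Law(V)$. On an extension of the probability space there is $Y$ with
\[
\Law(Y)=\Law(V),\qquad\E[Y\,|\,V,W]=W,\qquad\E|Y-V|=\E|W-V|.
\]
\end{lemma}

Let $A\subseteq\R$ be finite and non-empty. The closures of the components of $\R\setminus A$ are called the \emph{cells} of $A$. For a function $u$, let $u^A$ be the function which equals $u$ on $A$, is affine on each cell, and has slopes $-1$ and $+1$ on the left and right unbounded cells. The map $u\mapsto u^A$ is monotone and commutes with adding constants and with taking expectations. If $u$ is convex and $1$-Lipschitz, then $u^A$ is convex and $u^A\ge u$.

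\begin{lemma}\label{lem:nodes}
$N(\delta)$ is the least cardinality of a set $A$ with $U_\mu^A\le U_\nu+\delta$. Moreover $N(\delta)\uparrow N(0)$ as $\delta\downarrow0$.
\end{lemma}

\section{Proof of Proposition \ref{prop:formula}}\label{sec:formula}

To cover several dates later, we allow the kernels to depend on additional information. In this section and in Section \ref{sec:upper} we fix
\begin{itemize}
\item a $\sigma$-field $\G$ and an integrable random variable $X_1$ with law $\nu'$;
\item the conditional law $p$ of $X_1$ given $\G$, and $X_0:=\E[X_1|\G]=\bar p$, with law $\mu'$;
\item a $\G$-measurable random variable $Y_0$ with law $\mu$;
\item a uniform random variable $\xi$ independent of $\G\vee\sigma(X_1)$.
\end{itemize}
We call $Y_1$ a \emph{correction} if it is $\G\vee\sigma(X_1,\xi)$-measurable, has law $\nu$, and satisfies $\E[Y_1|\G]=Y_0$.

\begin{lemma}\label{lem:correct}
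Let $\lambda\ge|X_0-Y_0|$ be $\G$-measurable and integrable, and assume that
\begin{equation}\label{eq:constraint2}
\E\max\{U_p(z)-\lambda,\,|Y_0-z|\}\le U_\nu(z)\qquad\text{for all }z\in\R.
\end{equation}
Then there is a correction $Y_1$ with $\E|X_1-Y_1|\le\E\lambda+2W_1(\nu,\nu')$.
\end{lemma}

\begin{proof}
Split $\xi$ into three independent uniform variables. Let $q$ be the $\G$-measurable random measure with potential $\max\{U_p-\lambda,|Y_0-\cdot|\}$, given by Lemma \ref{lem:trunc}. Using the first variable and the quantile coupling of $p$ and $q$, construct $W$ with conditional law $q$ given $\G$ and $\E|W-X_1|\le\E\lambda$. Then $\E[W|\G]=Y_0$, and $\Law(W)\preceq_c\nu$ by \eqref{eq:constraint2}.

Using the second variable, construct $V\sim\nu$ with $\E|V-X_1|=W_1(\nu,\nu')$. Using the third, draw $Y_1$ from the conditional law of $Y$ given $(V,W)$ in Lemma \ref{lem:expand}. Then $Y_1$ is a correction, and
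\[
\E|Y_1-X_1|\le\E|W-V|+\E|V-X_1|\le\E|W-X_1|+2\,\E|V-X_1|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Let $\lambda\ge|b_\pi|$ satisfy \eqref{eq:constraint}. Apply Lemma \ref{lem:correct} with $(Y_0,X_1)\sim\pi$ and $\G=\sigma(Y_0)$. Then $\tilde\pi:=\Law(Y_0,Y_1)$ lies in $\M(\mu,\nu)$, and
\[
d(\pi)\le\int W_1(\pi_x,\tilde\pi_x)\,\mu(dx)\le\E|X_1-Y_1|\le\int\lambda\,d\mu .
\]

Conversely, let $\tilde\pi\in\M(\mu,\nu)$ and $(X,\tilde X)\sim\chi\in\Pi(\mu,\mu)$. Put
\[
\Lambda:=|X-\tilde X|+W_1(\pi_X,\tilde\pi_{\tilde X}),
\]
so that $\Lambda\ge|b_\pi(X)|$. By (P1), (P3) and the triangle inequality,
\[
\max\{U_{\pi_X}(z)-\Lambda,\,|X-z|\}\le|X-z|+U_{\tilde\pi_{\tilde X}}(z)-|\tilde X-z|.
\]
The right-hand side has expectation $U_\nu(z)$. By Jensen's inequality, $\lambda(x):=\E[\Lambda|X=x]$ satisfies \eqref{eq:constraint}, and $\int\lambda\,d\mu=\E\Lambda$. Hence the three infima agree.

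Finally, if $d(\pi)=\eps_\pi$, then a minimising sequence converges to $|b_\pi|$ in $L^1(\mu)$, and \eqref{eq:constraint} passes to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:thm}

\subsection{The upper bound}\label{sec:upper}
Let $\psi\ge0$ be a $\G$-measurable random continuous function on an interval $J$, with $\E\psi(z)<\infty$ for all $z$. We say that a $\G$-measurable random variable $\kappa\ge0$ \emph{covers $\psi$ at level $\theta\ge0$} if
\[
\E[\psi(z)\wedge\kappa]\ge\E[\psi(z)]\wedge\theta\qquad\text{for all }z\in J.
\]
Any larger variable then covers $\psi$ too. Moreover $\psi(z)\le\kappa$ almost surely at each $z$ with $\E\psi(z)\le\theta$.

\begin{lemma}\label{lem:cover}
There is a variable $\kappa$ covering $\psi$ at level $\theta$ such that
\begin{enumerate}[(i)]
\item $\E\kappa\le\theta$, if $\psi$ is always non-decreasing or always non-increasing;
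\item $\E\kappa\le2\theta$, if $J$ is compact and $\psi$ is convex;
\item $\E\kappa\le4\theta$, if $J$ is compact and $\psi$ is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\theta>0$.

(i) The function $z\mapsto\E\psi(z)$ is continuous. If it equals $\theta$ at some $z_0$, take $\kappa=\psi(z_0)$. If it is everywhere smaller than $\theta$, take $\kappa=\sup_J\psi$. If it is everywhere larger, then $\E\inf_J\psi\ge\theta$ by monotone convergence, and we take $\kappa=\theta\inf_J\psi/\E\inf_J\psi$.

(ii) Write $J=[a,b]$. The function $\psi_1(z):=\min_{[a,z]}\psi$ is non-increasing, and $\psi_2:=\psi-\psi_1$ is non-negative and non-decreasing by convexity. Let $\kappa_i$ cover $\psi_i$ as in (i). Then $\kappa_1+\kappa_2$ covers $\psi$, because
\[
\psi\wedge(\kappa_1+\kappa_2)\ge\psi_1\wedge\kappa_1+\psi_2\wedge\kappa_2
\]
and $s\mapsto s\wedge\theta$ is subadditive on $[0,\infty)$.

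(iii) On the left half of $[a,b]$ put $\bar\psi(z):=\max_{[a,z]}\psi$. Concavity and $\psi(b)\ge0$ give $\psi\le\bar\psi\le2\psi$ there. Let $\kappa_1$ cover $\bar\psi$ at level $2\theta$ as in (i). If $\E\bar\psi(z)\le2\theta$, then $\psi(z)\le\kappa_1$ almost surely. Otherwise
\[
\E[\psi(z)\wedge\kappa_1]\ge\tfrac12\E[\bar\psi(z)\wedge\kappa_1]\ge\theta.
\]
So $\kappa_1$ covers $\psi$ at level $\theta$ on the left half. Add the corresponding variable for the right half.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\gamma,\delta\ge0$, and let $A$ be a finite non-empty set such that
\[
U_{\nu'}-U_{\mu'}\le D+\gamma,\qquad U_\mu^A\le U_\nu+\delta .
\]
Then there is a correction $Y_1$ with
\[
\E|X_1-Y_1|\le\E|X_0-Y_0|+2W_1(\nu,\nu')+|A|\,(2\gamma+4\delta).
\]
\end{proposition}

\begin{proof}
Put
\[
h:=\max\{U_p-|X_0-Y_0|,\,|Y_0-\cdot|\},\qquad k:=h-|Y_0-\cdot|.
\]
The triangle inequality gives $0\le k\le U_p-|X_0-\cdot|$. Hence
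\begin{equation}\label{eq:k}
\E k\le U_{\nu'}-U_{\mu'}\le D+\gamma .
\end{equation}
For $\kappa\ge0$ and $\lambda=|X_0-Y_0|+\kappa$, the left-hand side of \eqref{eq:constraint2} equals $U_\mu+\E(k-\kappa)^+$. By Lemma \ref{lem:correct}, it suffices to find $\kappa$ with $\E\kappa\le|A|(2\gamma+4\delta)$ and
\begin{equation}\label{eq:goal}
\E[k(z)\wedge\kappa]\ge\E k(z)-D(z)\qquad\text{for all }z\in\R.
\end{equation}

Write $k=f+g$, where
\[
f:=h-|Y_0-\cdot|^A,\qquad g:=|Y_0-\cdot|^A-|Y_0-\cdot|\ge0 .
\]
Since $h$ is convex and $1$-Lipschitz, $f^+$ is convex and $g$ is concave on each cell. On each of the two unbounded cells both are monotone, in a deterministic direction. Furthermore $k\ge f^+$, and
\begin{equation}\label{eq:g}
\E g=U_\mu^A-U_\mu\le D+\delta .
\end{equation}
Apply Lemma \ref{lem:cover} on each of the $|A|-1$ bounded cells and the two unbounded cells, and add the resulting variables. We obtain $\kappa_f$ covering $f^+$ at level $\gamma$ and $\kappa_g$ covering $g$ at level $\delta$, both on all of $\R$, with
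\[
\E\kappa_f\le2|A|\gamma,\qquad\E\kappa_g\le4|A|\delta .
\]
Set $\kappa:=\kappa_f+\kappa_g$ and fix $z$.

If $\E f^+(z)\ge\gamma$, then $\E[k(z)\wedge\kappa]\ge\E[f^+(z)\wedge\kappa_f]\ge\gamma$, and \eqref{eq:goal} follows from \eqref{eq:k}.

Otherwise $f(z)\le\kappa_f$ almost surely, so that $k(z)\wedge\kappa\ge f(z)+(g(z)\wedge\kappa_g)$. Therefore
\[
\E[k(z)\wedge\kappa]\ge\E f(z)+(\E g(z)\wedge\delta)=\E k(z)-(\E g(z)-\delta)^+,
\]
and \eqref{eq:goal} follows from \eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.(i)]
Take $(Y_0,X_1)\sim\pi$ and $\G=\sigma(Y_0)$. Then $\nu'=\nu$ and $\E|X_0-Y_0|=\eps_\pi$, so we may take $\gamma=\eps_\pi$ by (P3). Lemma \ref{lem:nodes} provides $A$ with $|A|=N(\delta)$. As in the proof of Proposition \ref{prop:formula}, $d(\pi)\le\E|X_1-Y_1|$ for every correction $Y_1$. Proposition \ref{prop:step} now gives the claim.
\end{proof}

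\subsection{The lower bound}\label{sec:lower}
Fix $0<\eps<U_\mu(m)$. Let $a_-<m<a_+$ be defined by
\[
\int(a_--x)^+\,\mu(dx)=\int(x-a_+)^+\,\mu(dx)=\eps/2 .
\]
Let $X\sim\mu$ and $X':=(X\vee a_-)\wedge a_+$. The law $\mu^\eps$ of $X'$ has potential
\[
u:=\max\{U_\mu-\eps,\,|m-\cdot|\}.
\]
This function equals $U_\mu-\eps$ on $[a_-,a_+]$ and $|m-\cdot|$ outside $(a_-,a_+)$.

\begin{lemma}\label{lem:zigzag}
There are $r\ge1$ and points
\[
a_-=x_0<t_1\le x_1<t_2\le\dots<t_r\le x_r,\qquad x_{r-1}<a_+\le x_r,
\]
such that for each $j$ the chord of $u$ over $J_j:=[x_{j-1},x_j]$ lies below $U_\nu$ and touches it at $t_j$. Moreover $|J_j|\ge\eps$ for $j<r$.
\end{lemma}

\begin{proof}
Suppose that $x_{j-1}\in[a_-,a_+)$ is given, and consider the ratio
\[
\frac{U_\nu(y)-u(x_{j-1})}{y-x_{j-1}},\qquad y>x_{j-1}.
\]
It tends to $+\infty$ as $y\downarrow x_{j-1}$, and to $1$ as $y\to\infty$. It is smaller than $1$ for large $y$, because $u(x_{j-1})>x_{j-1}-m$. So it attains its minimum $s<1$ at some $t_j>x_{j-1}$. The line $\ell$ of slope $s$ through $(x_{j-1},u(x_{j-1}))$ supports the convex function $U_\nu$ at $t_j$. We have $\ell(t_j)\ge u(t_j)$, and $u-\ell\to+\infty$ at $+\infty$. Let $x_j\ge t_j$ be the largest zero of $u-\ell$, and stop if $x_j\ge a_+$.

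If $x_j<a_+$, then $\ell(t_j)-u(t_j)\ge\eps$. The function $\ell-u$ is $2$-Lipschitz and vanishes at both ends of $J_j$, so $|J_j|\ge\eps$. Hence the construction terminates.
\end{proof}

Let $B:=\{x_0,\dots,x_r\}$. By (P1), $u^B$ is the potential of a measure $\eta$ supported in $B$, and $u\le U_\eta\le U_\nu$. In particular
\begin{equation}\label{eq:r}
N(\eps)\le r+1<\infty .
\end{equation}
Choose $Z\sim\eta$ and $Y\sim\nu$ such that $(X,X',Z,Y)$ is a Markov chain and $(X',Z,Y)$ is a martingale. Put $t_0:=-\infty$, $t_{r+1}:=+\infty$ and $I_j:=[t_{j-1},t_{j+1}]\cap\R\supseteq J_j$. We have $u=U_\eta$ at each $x_j$, and $U_\eta=U_\nu$ at each $t_j$. Applying (P4) twice gives, almost surely,
\begin{equation}\label{eq:narrow}
X'\in J_j\quad\Longrightarrow\quad Z\in J_j\text{ and }Y\in I_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}.(ii)]
Let $\pi:=\Law(X,Y)$. Since $\E[Y|X]=X'$, we have $\eps_\pi=\eps$. Thus $d(\pi)\ge\eps$ by Proposition \ref{prop:formula}.

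Let $j(x)$ be the smallest index with $(x\vee a_-)\wedge a_+\in J_{j(x)}$. It equals $1$ for $x\le a_-$ and $r$ for $x\ge a_+$. By \eqref{eq:narrow}, both $X$ and $Y$ lie in $I_{j(X)}$. Put
\[
\phi_j:=|\cdot-t_j|,\qquad\phi:=\sum_{j=1}^r\phi_j .
\]
The function $\phi-\phi_j$ is convex, and it is affine on $I_j$ with slope $2j-r-1$. Moreover
\begin{align*}
\E[(2j(X)-r-1)(Y-X)]&=(1-r)\,\E(a_--X)^+-(r-1)\,\E(X-a_+)^+\\
&=-(r-1)\eps .
\end{align*}
It follows that
\begin{equation}\label{eq:test1}
\E[\phi_{j(X)}(Y)-\phi_{j(X)}(X)]=\nu(\phi)-\mu(\phi)+(r-1)\eps .
\end{equation}
On the other hand, for $\tilde\pi\in\M(\mu,\nu)$, every $j$ and $\mu$-a.e.\ $\tilde x$, Jensen's inequality gives
\begin{equation}\label{eq:test2}
\tilde\pi_{\tilde x}(\phi_j)-\phi_j(\tilde x)\le\tilde\pi_{\tilde x}(\phi)-\phi(\tilde x).
\end{equation}
Each $\phi_j$ is $1$-Lipschitz. Taking $\tilde x=x$ and $j=j(x)$, we obtain
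\[
\int W_1(\pi_x,\tilde\pi_x)\,\mu(dx)\ge\int\big(\pi_x(\phi_{j(x)})-\tilde\pi_x(\phi_{j(x)})\big)\,\mu(dx)\ge(r-1)\eps .
\]
Proposition \ref{prop:formula} and \eqref{eq:r} yield $d(\pi)\ge(N(\eps)-2)\eps$.

Finally, \eqref{eq:main} follows from (i) with $\delta=\eps$ and from $\max\{1,N-2\}\ge N/3$.
\end{proof}

\section{Proofs of remaining results in Section \ref{sec:main}}\label{sec:rest}

We keep the notation of Section \ref{sec:lower}.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
The upper bound is Theorem \ref{thm:main}.(i) with $\delta=0$. The lower bound is trivial if $\mu$ is a Dirac mass. Otherwise let $\eps\downarrow0$ in Theorem \ref{thm:main}.(ii) and use Lemma \ref{lem:nodes}.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:uniform}]
We may assume $\eps<U_\mu(m)$. For $j<r$, the chord of $U_\mu$ over $J_j$ exceeds $U_\mu$ by at least $\eps$ at $t_j$. Hence
\[
\eps\le2\int_{J_j}\mathrm{dist}(x,\partial J_j)\,\mu(dx)\le|J_j|\,\mu(\mathrm{int}\,J_j).
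\]
By the Cauchy--Schwarz inequality, at most $\sqrt{2R/\eps}$ of these intervals lie in $[-R,R]$. At most $\frac2\eps\int(|x|-R)^+d\mu$ of them are disjoint from $(-R,R)$, and at most two others remain. Now use \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Write $N=N(\eps)$, and take $A$ with $|A|=N$ and $U_\mu^A\le U_\nu+\eps$. Let $\nu'$ and $c$ be as in the definition of $\omega$.

Given $(X_0,X_1)$ with law in $\M(\mu,\nu')$, apply Proposition \ref{prop:step} with $\G=\sigma(X_0)$, $Y_0=X_0$ and $\gamma=\delta=\eps$. This gives $\Law(X_0,Y_1)\in\M(\mu,\nu)$ with $\E|X_1-Y_1|\le8N\eps$. When the roles of $\nu$ and $\nu'$ are exchanged, the same set $A$ works with $\gamma=\eps$ and $\delta=2\eps$, and the bound becomes $12N\eps$. As $c$ is $1$-Lipschitz in $y$, we get $\omega(\eps)\le12N\eps$.

For the lower bound, let $\nu'=\nu*\frac12(\delta_{-s}+\delta_s)$, with $s$ chosen so that $W_1(\nu,\nu')=\eps$. Taking for $c$ a Kantorovich potential in the variable $y$ shows that
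\begin{equation}\label{eq:trivial}
\omega(\eps)\ge\eps\qquad\text{and}\qquad\omega_L(\eps)\ge\eps .
\end{equation}
This settles the case $\eps\ge U_\mu(m)$, in which $N=1$. Otherwise take
\[
c(x,y):=\phi_{j(x)}(x)-\phi_{j(x)}(y),\qquad Y':=Y+X-X',\qquad\nu':=\Law(Y').
\]
Then $\Law(X,Y')\in\M(\mu,\nu')$ and $W_1(\nu,\nu')\le\E|Y-Y'|=\eps$. By \eqref{eq:test2} and \eqref{eq:test1},
\[
C(\mu,\nu)\ge\mu(\phi)-\nu(\phi),\qquad C(\mu,\nu')\le\E c(X,Y')\le\mu(\phi)-\nu(\phi)-(r-2)\eps .
\]
Thus $\omega(\eps)\ge\max\{1,N-3\}\,\eps\ge N\eps/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $\xi_0,\dots,\xi_n$ be independent uniform variables, independent of $X$. Then $X$ is a martingale for the filtration $\G_k:=\sigma(X_i,\xi_i:i\le k)$. Choose a $\G_0$-measurable $Y_0$ with the required law and $\E|X_0-Y_0|\le\eps$.

At step $k$, take $A$ with $|A|=N_{\mu_{k-1},\mu_k}(\eps)$ and $U_{\mu_{k-1}}^A\le U_{\mu_k}+\eps$. By (P3), we also have $U_{\mu'_{k-1}}^A\le U_{\mu'_k}+3\eps$. In either direction, Proposition \ref{prop:step} therefore applies with $\G=\G_{k-1}$, $\xi=\xi_k$, $\gamma=2\eps$ and $\delta=3\eps$. It yields a $\G_k$-measurable $Y_k$ with the required law such that $\E[Y_k|\G_{k-1}]=Y_{k-1}$ and
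\[
\E|X_k-Y_k|\le\E|X_{k-1}-Y_{k-1}|+2\eps+16|A|\eps .
\]
Summing over the steps proves the claim.
\end{proof}

The lower bounds for $\omega_L$ come from the following lemma.

\begin{lemma}\label{lem:lip}
For $0<\eps<U_\mu(m)$,
\[
\omega_L(\eps)\ge\frac\eps4\sum_{j=2}^{r-2}\frac{|J_j|}{|J_{j-1}|+|J_j|+|J_{j+1}|}.
\]
\end{lemma}

\begin{proof}
Put $e_z(x,y):=(y-z)^+1_{\{x\le z\}}+(z-y)^+1_{\{x>z\}}$. The integral of $e_z$ under any element of $\M(\mu,\nu)$ is $D(z)/2$. For $z\in[a_-,a_+]$, its integral under any element of $\M(\mu^\eps,\nu)$ is $(D(z)+\eps)/2$. Let $P_j$ be the nearest-point projection on to $I_j$, and define
\[
c(x,y):=-\frac12\sum_{j=2}^{r-2}\frac1{|I_j|}\int_{J_j}e_z(x,P_jy)\,dz .
\]
The $j$-th summand is $1$-Lipschitz in each variable. It varies in $x$ only on $J_j$ and in $y$ only on $I_j$. Almost every point lies in at most one $J_j$ and at most two $I_j$, so $c$ is $1$-Lipschitz.

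For $z\in J_j$ we have $e_z(x,P_jy)\le e_z(x,y)$. For $z\in\mathrm{int}\,J_j$, equality holds almost surely at $(x,y)=(X',Y)$. Indeed, if $Y\notin I_j$, then \eqref{eq:narrow} places $X'$ on the same side of $z$ as $Y$, and both terms vanish. Hence
\[
C(\mu,\nu)-C(\mu^\eps,\nu)\ge C(\mu,\nu)-\E c(X',Y)\ge\frac\eps4\sum_{j=2}^{r-2}\frac{|J_j|}{|I_j|}.
\]
It remains to note that $W_1(\mu,\mu^\eps)\le\eps$ and $I_j\subseteq J_{j-1}\cup J_j\cup J_{j+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lip}]
The first assertion follows from \eqref{eq:trivial} and from Theorem \ref{thm:multi} with $n=1$. For the second we may assume that $\mu$ is not a Dirac mass. The moment bound gives $a_+-a_-=O(\eps^{-1/(p-1)})$. So there is a positive integer $k=O(\log(1/\eps))$ with $\eps\le|J_j|<2^k\eps$ for all $j<r$.

Consider a block of $2k+1$ consecutive indices in $\{1,\dots,r-1\}$. Start at its middle, and move to a neighbouring interval of more than twice the length as long as there is one. This stops after fewer than $k$ moves, at an index which contributes at least $1/5$ to the sum in Lemma \ref{lem:lip}. Using disjoint blocks, we obtain
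\[
\omega_L(\eps)\ge\frac\eps{20}\Big\lfloor\frac{r-1}{2k+1}\Big\rfloor .
\]
Together with \eqref{eq:r} and \eqref{eq:trivial} this proves the claim.
\end{proof}

For the examples, call a compact interval \emph{admissible} if the chord of $U_\mu$ over it lies below $U_\nu+\eps$. Subintervals of admissible intervals are admissible. If $U_\mu^A\le U_\nu+\eps$, then every compact subinterval of a cell of $A$ is admissible. This applies to $A=B$. In addition, for $j<r$ the chord of $U_\mu$ over $J_j$ touches $U_\nu+\eps$.

\begin{proof}[Proof of Example \ref{ex:gauss}]
Put $v_1(z):=U_\mu(z)-|z|$ and $v_\sigma(z):=U_\nu(z)-|z|$. These functions are even and decrease on $[0,\infty)$, and $\log v_s(z)\sim-z^2/(2s^2)$ as $z\to\infty$. Fix $1<\sigma_-<\sigma<\sigma'<\sigma_+$, and put $L:=\sqrt{\log(1/\eps)}$. We claim that there is $x_*>0$ such that, for small $\eps$:
\begin{enumerate}[(a)]
\item for $x\ge x_*$, the chord of $U_\mu$ over $[x,\sigma_-x]$ lies below $U_\nu$;
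\item for $x_*\le x\le L$, the interval $[x,\sigma_+x]$ is not admissible.
\end{enumerate}
Statement (a) holds because $v_1(x)\le v_\sigma(\sigma_-x)$ for large $x$. For (b), the chord of $v_1$ at $\sigma'x$ is at least $\theta v_1(x)$, where $\theta:=(\sigma_+-\sigma')/(\sigma_+-1)$. For large $x$ we have $v_\sigma(\sigma'x)\le\theta v_1(x)/2$, and for $x\le L$ we have $v_1(x)\ge v_1(L)=\eps^{1/2+o(1)}$.

Let $A$ consist of a fixed fine grid of $[-x_*,x_*]$, where $D>0$, and of the points $\pm x_*\sigma_-^i$ up to the first one beyond $2L$. By (a), and since $v_1(2L)\le\eps$, we have $U_\mu^A\le U_\nu+\eps$. Conversely, by (b), every set $A$ with this property meets $(x,\sigma_+x)$ and its mirror image for all $x\in[x_*,L]$. Therefore
\[
\frac{2\log L}{\log\sigma_+}-O(1)\le N(\eps)\le\frac{2\log L}{\log\sigma_-}+O(1).
\]
Letting $\sigma_\pm\to\sigma$ gives the asymptotics of $N$.

By (a) and (b), we also have $\sigma_-\le x_j/x_{j-1}\le\sigma_+$ whenever $j<r$ and $x_*\le x_{j-1}\le L$. The number of these consecutive indices is of order $\log L$. Lemma \ref{lem:lip}, Corollary \ref{cor:lip} and Theorem \ref{thm:value} give the remaining claims.
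\end{proof}

\begin{proof}[Proof of Example \ref{ex:density}]
Let $K$ bound both densities, and let $1/K$ be a lower bound for the density of $\mu$. Since $D\ge0$ and $|D''|\le2K$ on $\R$, we have $|D'|^2\le4KD$. Thus $\rho:=\sqrt{D+\eps}$ is $\sqrt K$-Lipschitz. The chord of $U_\mu$ over $J=[x,x']\subseteq[0,1]$ exceeds $U_\mu(z)$ by between $K^{-1}(z-x)(x'-z)$ and $K(z-x)(x'-z)$. Hence there is $K'$, depending only on $K$, such that for every $z\in J$:
\begin{enumerate}[(a)]
\item if $|J|\le\rho(z)/K'$, then the chord lies strictly below $U_\nu+\eps$;
\item if $J$ is admissible, then $|J|\le K'\rho(z)$.
\end{enumerate}
For (b), take a subinterval of length $|J|/2$ with endpoint $z$. If its length is at least $2\rho(z)$, test its admissibility at distance $\rho(z)$ from $z$.

By (a), the nodes obtained from $0$ by taking steps $z\mapsto(z+\rho(z)/K')\wedge1$ satisfy $U_\mu^A\le U_\nu+\eps$. By (b), the integral of $1/\rho$ over the part of any cell in $[0,1]$ is at most $K'$, for every such set $A$. Hence $N(\eps)\asymp\int_0^1dz/\rho$. By (a) and (b) again, $|J_j|$ is comparable to $\rho$ at both of its endpoints for $j<r$. So every term in Lemma \ref{lem:lip} is bounded below. We conclude with \eqref{eq:r}, \eqref{eq:trivial}, Corollary \ref{cor:lip} and Theorem \ref{thm:value}.
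\end{proof}

\appendix
\section{Proofs of the generic results}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
The function $w:=\max\{U_p-\lambda,|y-\cdot|\}$ is convex. Since $\lambda\ge|\bar p-y|$, the difference $w-|y-\cdot|$ vanishes at infinity. So $w=U_q$ with $\bar q=y$ by (P1). The function
\[
w-U_p=\max\{-\lambda,\,|y-\cdot|-U_p\}
\]
is non-increasing on $(-\infty,y]$ and non-decreasing on $[y,\infty)$. It is at least $-\lambda$, and its limits at $-\infty$ and $+\infty$ are $y-\bar p$ and $\bar p-y$. Its total variation is therefore at most $2\lambda$, and (P3) gives $W_1(p,q)\le\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expand}]
Let $\nu:=\Law(V)$. Consider the laws of triples $(V,W,Y)$ with the given law of $(V,W)$ and
\[
\Law(Y)\preceq_c\nu,\qquad\E[Y|V,W]=W,\qquad\E|Y-V|=\E|W-V|.
\]
The choice $Y=W$ is allowed, and these laws form a $W_1$-compact set. Choose one which maximises $\E\sqrt{1+Y^2}$, and put $G:=U_\nu-U_{\Law(Y)}\ge0$.

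Suppose that $G(z)>0$, and take an open interval $I\ni z$ with $|I|\le\inf_IG$. On the event $\{Y\in I,\ Y\ne V\}$, replace $Y$ at random by an endpoint of the component of $I\setminus\{V\}$ containing it, preserving the conditional mean given $(V,W,Y)$. This changes $U_{\Law(Y)}$ only on $I$, and by at most $|I|$. It does not change $\E|Y-V|$, because $|\cdot-V|$ is affine on the closure of that component. So all constraints still hold, and by maximality the event is null.

Hence $\Law(Y)\le\nu$ as measures on $I$, that is, $G''\ge0$ on $I$. Thus $G$ is convex on every component of $\{G>0\}$. Since $G$ is continuous and vanishes at infinity, $G=0$ and $\Law(Y)=\nu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nodes}]
If $\eta$ is as in Definition \ref{def:N} and has finite support $A$, then
\[
U_\mu^A\le U_\eta^A+\delta=U_\eta+\delta\le U_\nu+\delta.
\]
Conversely, assume $U_\mu^A\le U_\nu+\delta$ and put $w:=\max\{U_\mu^A-\delta,|m-\cdot|\}$. Then $w$ is convex and $\max\{U_\mu-\delta,|m-\cdot|\}\le w\le U_\nu$. So $w=U_\eta$ for a measure $\eta$ as in Definition \ref{def:N}. The two outer affine pieces of $U_\mu^A-\delta$ have slopes $\pm1$ and lie below $U_\nu$, hence below $|m-\cdot|$. Thus $w$ is a maximum of at most $|A|+1$ affine functions, and $\eta$ has at most $|A|$ atoms.

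Finally, suppose that $N(\delta)\le n$ for all $\delta>0$. By (P2), the corresponding measures have a $W_1$-limit point $\eta$ as $\delta\downarrow0$. It has at most $n$ atoms and satisfies $U_\mu\le U_\eta\le U_\nu$. Hence $N(0)\le n$.
\end{proof}

\end{document}
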